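\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\l{\lambda}
\def\p{\partial}
\def\e{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pp}{pp}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}
\title{Classification of differential reductions of multidimensional integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study differential reductions of the general $(N+2)$-dimensional dispersionless hierarchy without any ansatz for the constraints, assuming only that they are local, autonomous and smooth at the vacuum. Every such reduction contains a unique minimal reduction with the same generic linear waves, and we find all the minimal reductions. The nontrivial ones that keep the derivative over the spectral variable in the Lax operators are in one-to-one correspondence with rational functions $r(\l)$; Bogdanov's interpolating reductions correspond to monomials. The others form three series. The result covers the Manakov-Santini system and the equations of self-dual conformal structures. All the minimal reductions are described in terms of the dressing data.
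\end{abstract}

\section{Introduction}
In \cite{LVB11} Bogdanov introduced `interpolating' reductions of the hierarchy \cite{BDM07,LVB09} whose first equations are
\be
\begin{aligned}
&\p^k_1\p_q\hat u-\p^q_1\p_k\hat u+[\p_k\hat u,\p_q\hat u]=(\p_ku_0)\p_q-(\p_qu_0)\p_k,\\
&\p^k_1\p_qu_0-\p^q_1\p_ku_0+(\p_k\hat u)\p_qu_0-(\p_q\hat u)\p_ku_0=0,
\end{aligned}
\label{sys}
\ee
where $\hat u=\sum_{p=1}^Nu_p\p_p$. For $N=2$ these equations describe a general self-dual conformal structure \cite{DFK15}, and for $N=1$ the hierarchy is that of Manakov and Santini \cite{MS06}. The reductions relate the Jacobian $J_0$ of the wave functions to the wave function $\Psi^0$,
\be
(\ln J_0-\alpha(\Psi^0)^k)_-=0.
\label{old}
\ee
They originate from Dunajski's interpolating system \cite{Dun08,LVB10}, and they do not lower the dimension of the equations.

Other reductions with this property are known. A logarithmic version of (\ref{old}) was given for a Toda type hierarchy in \cite{LVB12}. The closest work to ours is \cite{LVB25}, where system (\ref{sys}) with $N=2$ is also reduced by requiring an adjoint wave function $(\l+g)^\gamma$. In the case $\Psi^0=\l$ there are the hyper-K\"ahler hierarchies \cite{Takasaki} and the hierarchies of quasiclassical self-dual Yang-Mills type \cite{BP16}. These works construct particular reductions. We know of no earlier result that determines which reductions are possible.

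Theorem \ref{main} answers this question for all $N\geqslant1$ and for constraints of any form and order. It shows that (\ref{old}) belongs to a family labelled by an arbitrary rational function. It also shows that this family, together with three series with $\Psi^0=\l$, exhausts the nontrivial minimal reductions. We assume compatibility only with the lowest flows, and for minimal reductions compatibility with the whole hierarchy follows.

The proof uses the interaction of small-amplitude waves. Resonant interactions restrict the linear part of a constraint, and nonresonant ones determine the nonlinear terms. This idea comes from the work of Zakharov and Schulman on conservation laws \cite{ZS80}; see also \cite{MN02}.

The classification concerns expansions near the vacuum solution. It does not cover non-autonomous reductions or reflection symmetries \cite{LVB25}, or constraints singular at the vacuum. It also does not list the ways of enlarging a minimal reduction by waves with nongeneric wave vectors.

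\section{The hierarchy}
Put $x^k=t^k_0$, $y=(\l,x^1,\dots,x^N)$, $\p_0=\p/\p\l$, $\p_k=\p/\p x^k$ and $\p^k_n=\p/\p t^k_n$. The wave functions are
$$
\Psi^0=\l+w^0,\qquad \Psi^k=\sum_{n\geqslant0}t^k_n(\Psi^0)^n+w^k,\qquad
w^i=\sum_{m\geqslant1}w^i_m\l^{-m},
$$
and $u_i=w^i_1$. Let $J_{ij}=\p_i\Psi^j$, $J_0=\det J$ and $D_k=\sum_i(J^{-1})_{ki}\p_i$. The Lax-Sato equations and their consequence for the Jacobian are \cite{LVB11}
\be
\p^k_n\Psi^i=V^k_n\Psi^i,\qquad V^k_n=((\Psi^0)^nD_k)_+,\qquad
(\p^k_n-V^k_n)\ln J_0=\diverg V^k_n .
\label{LS}
\ee
Here $\pm$ select nonnegative and negative powers of $\l$, and $\diverg v=\sum_{i=0}^N\p_iv^i$. In particular, $V^k_1=\l\p_k-(\p_k\hat u)-(\p_ku_0)\p_0$. We call $\p^k_n$ a \emph{basic flow} if $n\leqslant1$, or if $N=1$ and $n\leqslant2$. These are the flows that give system (\ref{sys}) or the Manakov-Santini system.

Let $\cO=\C[[x]]((\l^{-1}))$, and let $\g=\g_+\oplus\g_-$ be the Lie algebra of vector fields $\sum_{i=0}^Nv^i\p_i$ with $v^i\in\cO$. We identify a vector field with its set of components, so that $w\in\g_-$. Denote by $S$ the substitution $F(y)\mapsto F(y+w)$. Since $D_k(y^j+w^j)=\delta^j_k$, we have $(\Psi^0)^nD_k=S\l^n\p_kS^{-1}$, and (\ref{LS}) becomes
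\be
(\p^k_nS)S^{-1}=-(SXS^{-1})_-,\qquad X=\l^n\p_k .
\label{evol}
\ee
This system is autonomous: each $\p^k_nw^i_m$ is a differential polynomial in the $w^j_l$, vanishing at the vacuum $w=0$.

\subsubsection*{Linear waves}
The linearization of (\ref{evol}) at the vacuum is
$$
\p^k_nv=A^k_nv:=[X,v]_-=(\l^n\p_kv-n\l^{n-1}v^0e_k)_-,
$$
where $e_0,\dots,e_N$ is the standard basis. The operators $A^k_n$ commute. Define
$$
R=(\p^1_1\p^2_0-\p^2_1\p^1_0)^2\quad(N\geqslant2),\qquad
R=\p^1_2\p^1_0-(\p^1_1)^2\quad(N=1).
$$
Then \emph{$R$ vanishes in the linear approximation}. Indeed, $A^1_1A^2_0-A^2_1A^1_0$ sends $v$ to $(\p_1v^0)e_2-(\p_2v^0)e_1$, so its square is zero, and $A^1_2A^1_0=(A^1_1)^2$.

A \emph{wave} with parameters $(z,\xi)\in\C\times\C^N$, $\xi_1\neq0$, and amplitude $a\in\C^{N+1}$ is the field
\be
v=e^{\xi\cdot x}\left(\frac{a}{\l-z}+\frac{a^0e_1}{\xi_1(\l-z)^2}\right)\in\g_- .
\label{wave}
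\ee
The second term is chosen so that $\diverg v=(\xi\cdot a)e^{\xi\cdot x}/(\l-z)$, where $\xi\cdot a=\sum_{k\geqslant1}\xi_ka^k$. The operator $A^k_n$ acts on the amplitude by
\be
a\mapsto z^n\xi_k\,a+nz^{n-1}a^0(\xi_k\xi_1^{-1}e_1-e_k),
\label{amp}
\ee
which is a scalar plus a nilpotent operator.

Let the flows act by the Leibniz rule on a tensor product of $m\geqslant2$ spaces of waves with parameters $(z_i,\xi^{(i)})$. There $R$ has the single eigenvalue
\be
\Big(\sum_{i<j}(z_i-z_j)(\xi^{(i)}_1\xi^{(j)}_2-\xi^{(i)}_2\xi^{(j)}_1)\Big)^2
\quad\text{or}\quad
\sum_{i<j}(z_i-z_j)^2\xi^{(i)}\xi^{(j)},
\label{nonres}
\ee
for $N\geqslant2$ and $N=1$ respectively. So $R$ is invertible on this product for generic parameters.

\section{Differential reductions}
\subsubsection*{Rational interpolating reductions}
Let $r=p/q$, where $p(\l)$ and $q(\l)$ are coprime polynomials, and let the poles $c_j$ of $r$ have orders $m_j$. A primitive of $r$ is
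$$
h(\l)=h_\infty(\l)+\sum_j\Big(\alpha_j\ln(\l-c_j)+\sum_{m=1}^{m_j-1}\frac{c_{jm}}{(\l-c_j)^m}\Big),
$$
with $h_\infty$ a polynomial. We introduce $\deg q$ auxiliary fields $\nu_j$, $\nu_{jm}$, equal to $c_j$, $c_{jm}$ at the vacuum, and put
$$
\tilde h=\sum_j\Big(\alpha_j\ln(\l-\nu_j)+\sum_{m=1}^{m_j-1}\frac{\nu_{jm}}{(\l-\nu_j)^m}\Big).
$$
Consider the condition
\be
(\ln J_0-h(\Psi^0)+\tilde h)_-=0,
\label{new}
\ee
in which the terms with $\ln\l$ cancel. For $r=k\alpha\l^{k-1}$ it is (\ref{old}).

\begin{prop}\label{rat}
Near the vacuum, condition (\ref{new}) determines the auxiliary fields and is equivalent to a set of differential constraints on $w$. These constraints are preserved by all the flows, and their linearization is
\be
(q\diverg v-p\,v^0)_-=0.
\label{linnew}
\ee
\end{prop}
\textbf{Proof} The derivatives of $\tilde h$ in the auxiliary fields form a basis of the space of functions $s(\l)/\prod_j(\l-\nu_j)^{m_j}$ with $\deg s<\deg q$. Such a function is determined by its first $\deg q$ coefficients at infinity. By the implicit function theorem, the first $\deg q$ coefficients of (\ref{new}) express the auxiliary fields through finitely many of the $w^i_m$ and their derivatives. The other coefficients are the constraints. The linearization says that $\diverg v-rv^0+s/q$ is a polynomial for some $s$, which is (\ref{linnew}).

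Let $\p=\p^k_n$ and $V=V^k_n$. The function $V\tilde h$ is rational, with poles of order at most $m_j$ at $\nu_j$. Hence the equation $\p\tilde h=(V\tilde h)_-$ defines an evolution of the auxiliary fields. For $F=\ln J_0-h(\Psi^0)+\tilde h$, equations (\ref{LS}) then give the polynomial
$$
(\p-V)F=\diverg V-(V\tilde h)_+ .
$$
Therefore $\p F_-=(VF_-)_-$, and the condition $F_-=0$ is preserved. \hfill$\square$\\

For example, if $r=\alpha+\sum_j\alpha_j/(\l-c_j)$, system (\ref{sys}) is supplemented by
\be
\diverg\hat u=\alpha u_0+\sum_j\alpha_j(\nu_j-c_j),\qquad
\p^k_1\nu_j=\nu_j\p_k\nu_j-(\p_k\hat u)\nu_j+\p_ku_0 .
\label{simple}
\ee
The case of one pole, with $\alpha=0$ and $N=2$, is the reduction of \cite{LVB25} mentioned above. Sums of logarithms with moving branch points are familiar from waterbag reductions \cite{LVB10,LVB25}, where they are used for a wave function of the Lax operators themselves.

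\subsubsection*{Reductions of general form}
The Taylor coefficients of the $w^i_m$ at $x=0$ are coordinates on $\g_-$. A \emph{local function} is a formal series $C=C_1+C_2+\dots$, where $C_d$ is a homogeneous polynomial of degree $d$ in finitely many coordinates. Any analytic function of finitely many derivatives of the $w^i_m$ that vanishes at the vacuum is local. Time derivatives are allowed, because (\ref{evol}) eliminates them. The flows act on local functions as derivations.

To handle expansions in small amplitudes we use finite-dimensional commutative algebras $B=\C\oplus\n$ with a nilpotent ideal $\n$, such as $\C[\e]/(\e^m)$. A family of local constraints $C=0$ defines a set of solutions $Z(B)\subset\n\otimes\g_-$ for each $B$. Let $I(Z)$ be the set of all local functions vanishing on every $Z(B)$. We call $Z$ a \emph{regular reduction} if
\begin{itemize}
\item[(R1)] $I(Z)$ is preserved by the basic flows;
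\item[(R2)] the map $Z(B)\to Z(B/\jj)$ is onto for every $B$ and every ideal $\jj\subset\n$.
\end{itemize}
Condition (R1) includes translations, so the constraints hold for all $x$. Condition (R2) is smoothness at the vacuum: a solution of the constraints valid to some order in the amplitude can be continued to the next order. It holds if the constraints, with all their consequences, can be solved for some of the coordinates in terms of the others.

Let $\Lambda$ be the space of linear parts of the elements of $I(Z)$, and let $T\subset\g_-$ be the tangent space, on which they all vanish. If $\n\jj=0$ and $w'\equiv w \bmod\jj$, then $C(w')=C(w)+C_1(w'-w)$. This has two consequences.
\begin{itemize}
\item[(A)] \emph{Let $Z$ be regular, $\n\jj=0$, and let $w\bmod\jj$ lie in $Z$. Then $(RC)(w)=0$ for all $C\in I(Z)$.} Indeed, $RC$ lies in $I(Z)$ and has no linear part, and by (R2) $w$ is congruent to a point of $Z(B)$.
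\item[(B)] \emph{Let $Z'$ be regular and contained in the solution set $Z$ of some local constraints, with the same tangent space $T$. Then $Z'=Z$.} Use induction on $\dim B$, taking for $\jj$ the last nonzero power of $\n$. By (R2), a point of $Z(B)$ is congruent modulo $\jj$ to a point of $Z'(B)$. Their difference lies in $\jj\otimes T$, so both satisfy the constraints of $Z'$.
\end{itemize}

Every linear local function has the form $\ell(v)=\res\sum_i\ell_i(\l,\p_x)v^i|_{x=0}$, where $\ell_i\in\C[\l,\xi]$ and $\res$ is the coefficient of $\l^{-1}$. Its value on the wave (\ref{wave}) is the pairing of $a$ with the \emph{symbol}
$$
\sigma_\ell=(\ell_0+\xi_1^{-1}\p_\l\ell_1,\ \ell_1,\dots,\ell_N),
$$
taken at $\l=z$. Let $K=\C(\l,\xi)$, and let $E(Z)\subset K^{N+1}$ be the common kernel of the $\sigma_\ell$, $\ell\in\Lambda$. At a generic point $(z,\xi)$ it specializes to the space of amplitudes of the waves lying in $T$.

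We call $\dim_KE(Z)$ the \emph{rank} of $Z$. Positive rank means that waves with a generic wave vector survive, that is, the dimension is not lowered. A regular reduction is \emph{minimal} if it contains no smaller regular reduction of the same rank. For instance, the Gelfand-Dikii reduction $((\Psi^0)^2)_-=0$ is regular but not minimal. It contains the reduction $\Psi^0=\l$, and its additional waves all have $z=0$.

Consider the following subspaces $E\subset K^{N+1}$. In the last three lines $a^0=0$, and $U$ is a subspace of $\C(\l)^N$.
\begin{center}
\begin{tabular}{clll}
Type & Data & Amplitudes $a\in E$ & Rank\\ \hline
$\mathsf G$ & none & all & $N+1$\\
$\mathsf I$ & $r\in\C(\l)$ & $\xi\cdot a=r\,a^0$ & $N$\\
$\mathsf W$ & $U$ & $a\in KU$ & $\dim U$\\
$\mathsf S$ & $U$ with $\dim U\geqslant2$, $\beta\in U^*$ & $a\in KU$, $\xi\cdot a=\beta(a)$ & $\dim U-1$\\
$\mathsf H$ & $\pi$ & $a\in K\,\pi\xi$ & $1$
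\end{tabular}
\end{center}
Here $\pi$ is a skew-symmetric $N\times N$ matrix over $\C(\l)$ of rank at least 4, taken up to a scalar factor.

\begin{theo}\label{main}
Let $N\geqslant1$.
\begin{itemize}
\item[(a)] For every regular reduction $Z$, the space $E(Z)$ is in the table.
\item[(b)] For every $E$ in the table there is a regular reduction $Z_E$ with $E(Z_E)=E$, preserved by all the flows of the hierarchy.
\item[(c)] Every regular reduction $Z$ with $E(Z)\supset E$ contains $Z_E$. Consequently, the minimal reductions are exactly the $Z_E$.
\item[(d)] For type $\mathsf I$, $Z_E$ is the reduction (\ref{new}). The only exception is the case when $N=1$ and $e^{-h}$ is a polynomial. Then $Z_E$ is contained in (\ref{new}), and its tangent space has codimension one in (\ref{linnew}).
\end{itemize}
\end{theo}
Type $\mathsf G$ is the unreduced hierarchy, and type $\mathsf W$ with $U=0$ is the vacuum. The exception in (d) is a constant of integration: for $r=0$ it is the difference between $u_1=0$ and $\p_1u_1=0$. We prove (a) now and the other parts in Section \ref{dress}.

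\subsubsection*{Interaction of two waves}
We write $\pp_j$ for the principal part at $\l=z_j$.
\begin{prop}\label{two}
Let $Z$ be regular, $\ell\in\Lambda$ and $a,b\in E(Z)$. Let $v_1$, $v_2$ be the waves with parameters $(z_1,\xi)$, $(z_2,\eta)$ and amplitudes $a(z_1,\xi)$, $b(z_2,\eta)$. Then the rational function $\ell(\pp_2[v_1,v_2])$ of the parameters has no pole along $z_1=z_2$.
\end{prop}
\textbf{Proof} Take generic parameters, let $\e_1^2=\e_2^2=0$, and put
$$
w=\e_1v_1+\e_2v_2+\e_1\e_2\big(\pp_1v_2(v_1)+\pp_2v_1(v_2)\big),
$$
where $v_2(v_1)$ is the componentwise derivative of $v_1$ along $v_2$. The substitution $P_j=S(1-\e_jv_j)$ is regular at $\l=z_j$. For example, $P_1y=y+w-\e_1v_1-\e_1\e_2v_2(v_1)$.

Vary the waves by a linear flow, $\dot v_j=[X,v_j]_-$. From $S=P_j(1+\e_jv_j)$ we get
$$
\dot SS^{-1}+SXS^{-1}=\dot P_jP_j^{-1}+P_j\big(X-\e_j[X,v_j]_+\big)P_j^{-1},\qquad j=1,2 .
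$$
The left side is rational in $\l$ and can have finite poles only at $z_1$, $z_2$. The right side is regular at $z_j$. So both sides are polynomial, and $S$ satisfies (\ref{evol}).

For $C\in I(Z)$ let $\phi_C(v_1,v_2)$ be the coefficient of $\e_1\e_2$ in $C(w)$. It is a bilinear form on the waves in $T$ with the given parameters, and we have just shown that $\phi_{RC}=\phi_C\circ R$. By (A) with $\jj=(\e_1\e_2)$, $\phi_{RC}=0$. By (\ref{nonres}), $\phi_C=0$.

Choose $C$ with $C_1=\ell$. Since $v_2(v_1)$ is the sum of its two principal parts, the equation $\phi_C=0$ reads
$$
\ell(\pp_2[v_1,v_2])=-\ell(v_2(v_1))-2C_2(v_1,v_2),
$$
with $C_2$ regarded as a symmetric bilinear form. The right side is a polynomial in finitely many coordinates of $v_1$ and $v_2$, so it has no pole along $z_1=z_2$. \hfill$\square$

\begin{prop}\label{list}
For a regular reduction, $E=E(Z)$ is in the table.
\end{prop}
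\textbf{Proof} Put $\zeta=\xi+\eta$.

\emph{Case 1: $E$ contains a vector with $a^0\neq0$.} By (\ref{amp}) with $n=1$, $E$ contains all vectors with $a^0=\xi\cdot a=0$. So either $E=K^{N+1}$, or $E$ is given by $\xi\cdot a=r(\l,\xi)a^0$ with $r\in K$. In the second case we must show that $r$ does not depend on $\xi$.

A nonzero $\ell\in\Lambda$ has the symbol $Q\,(-r,\xi_1,\dots,\xi_N)$ with $Q\ne0$, that is,
\be
\ell_k=Q\xi_k,\qquad \ell_0=-\p_\l Q-rQ .
\label{Q}
\ee
Both $Q$ and $rQ$ are polynomial in $\l$. On fields proportional to $e^{\zeta\cdot x}$ we have
\be
\ell(v)=\res Q(\l,\zeta)\big(\diverg v-r(\l,\zeta)v^0\big)\big|_{x=0}.
\label{ellQ}
\ee
Apply Proposition \ref{two} to the amplitudes $e_0+r_1\xi_1^{-1}e_1$ and $e_0+r_2\eta_1^{-1}e_1$, where $r_1=r(z_1,\xi)$ and $r_2=r(z_2,\eta)$. Since $\diverg v_j=r_jv_j^0$,
$$
\ell(\pp_2[v_1,v_2])=\res_{\l=z_2}Q\,\big((r_2-r)\,v_1(v_2^0)-(r_1-r)\,v_2(v_1^0)\big)\big|_{x=0}.
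$$
With $\mu_j=\l-z_j$, at $x=0$ we have
$$
v_1(v_2^0)=-\frac1{\mu_1\mu_2^2}+\frac{\eta_1}{\xi_1}\Big(\frac{r_1}{\mu_1\mu_2}+\frac1{\mu_1^2\mu_2}\Big),
$$
and a symmetric formula for $v_2(v_1^0)$. So the coefficient of the double pole $(z_2-z_1)^{-2}$ at $z_1=z_2=z$ is
$$
Q(z,\zeta)\,\zeta_1\left(\frac{r(z,\eta)-r(z,\zeta)}{\xi_1}+\frac{r(z,\xi)-r(z,\zeta)}{\eta_1}\right).
$$
It must vanish, which gives $\zeta_1r(z,\zeta)=\xi_1r(z,\xi)+\eta_1r(z,\eta)$. An additive rational function is linear, so $\xi_1r$ is a linear form in $\xi$. This settles the case $N=1$. For $N\geqslant2$, the variable $x^1$ plays no special role in (\ref{ellQ}), so $\xi_2r$ is also a linear form. Hence $r=r(\l)$.

\emph{Case 2: $a^0=0$ on $E$.} Now the waves have simple poles, and
$$
[v_1,v_2]=\frac{(\eta\cdot a)b-(\xi\cdot b)a}{\mu_1\mu_2}\,e^{\zeta\cdot x}.
$$
Regard $E$ as a family of subspaces $E(\xi)\subset\C(\l)^N$ of dimension $d$. By Proposition \ref{two}, for generic $\xi$, $\eta$,
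\be
(\eta\cdot a)b-(\xi\cdot b)a\in E(\xi+\eta)\qquad\text{for all }a\in E(\xi),\ b\in E(\eta).
\label{br}
\ee
If $E(\xi)$ is constant, it is of type $\mathsf W$. Suppose that it is not.

Let $d\geqslant2$. Taking $\eta\cdot a=0$ and $\xi\cdot b\neq0$ in (\ref{br}), we get, for generic $\xi$, $\zeta$,
\be
E(\xi)\cap(\zeta-\xi)^\perp\subset E(\zeta).
\label{incl}
\ee
Fix generic $\xi'$, $\xi''$ and put $E'=E(\xi')$, $E''=E(\xi'')$. These spaces are distinct, so (\ref{incl}) gives $E'\cap E''=E'\cap(\xi''-\xi')^\perp$, of dimension $d-1\geqslant1$. Hence $U=E'+E''$ has dimension $d+1$, and there is a functional $\beta\in U^*$ equal to $\xi'$ on $E'$ and to $\xi''$ on $E''$.

For generic $\zeta$, the spaces $E'\cap(\zeta-\beta)^\perp$ and $E''\cap(\zeta-\beta)^\perp$ have dimension $d-1$. They are distinct, because $\zeta-\beta$ does not vanish on $E'\cap E''$. Both lie in $E(\zeta)$, by (\ref{incl}), and in $U\cap(\zeta-\beta)^\perp$. These last two spaces have dimension $d$, so they coincide. This is type $\mathsf S$.

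Let $d=1$, and let $E(\xi)$ be spanned by a vector $a(\xi)$ whose entries are coprime polynomials in $\xi$. Then (\ref{br}) reads
\be
(\eta\cdot a(\xi))\,a(\eta)-(\xi\cdot a(\eta))\,a(\xi)=c(\xi,\eta)\,a(\xi+\eta).
\label{one}
\ee
Here $c$ is skew-symmetric, and it is a polynomial by coprimality. Comparing the terms of highest degree in $\xi$ gives $c=-\xi\cdot a(\eta)+c_0(\eta)$. Skew symmetry then gives
$$
a(\xi)=e+\pi\xi,\qquad c=(\eta-\xi)\cdot e+\eta\cdot\pi\xi,
$$
with a vector $e$ and a skew-symmetric matrix $\pi$. Now (\ref{one}) reduces to
$$
(\eta\cdot\pi\xi)\,e+(\xi\cdot e)\,\pi\eta-(\eta\cdot e)\,\pi\xi=0 .
$$
If $e=0$, we get type $\mathsf H$, or type $\mathsf S$ with $\beta=0$ when $\pi$ has rank 2. If $e\neq0$, choose $\eta$ with $\eta\cdot e=1$ and put $e'=\pi\eta$. Then $a=(1-\xi\cdot e')e+(\xi\cdot e)e'$, and $e$, $e'$ are independent because $E$ is not constant. This is type $\mathsf S$ with $U=\langle e,e'\rangle$, $\beta(e)=0$ and $\beta(e')=1$. \hfill$\square$

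\section*{N=2. Reductions of the self-dual conformal structure equations}
For $N=2$ type $\mathsf H$ is absent. Apart from the vacuum and the full hierarchy, Theorem \ref{main} leaves exactly two families of minimal reductions.

\subsubsection*{Rank 2}
These reductions form the projective line over $\C(\l)$. A point $r\in\C(\l)$ is the reduction (\ref{new}), and the point at infinity is the hyper-Hermitian reduction $\Psi^0=\l$. The point $r=0$ gives the null-K\"ahler metrics of \cite{Dun02}.

The point $r=2/\l$ also has a geometric meaning. Write $t^k=t^k_1$. By (\ref{simple}), $\diverg\hat u=2\nu$. The anti-self-dual conformal structure defined by the Lax pair \cite{DFK15} is represented by the metric
$$
\theta^1\d t^2-\theta^2\d t^1,\qquad
\theta^p=\d x^p-\sum_k(\p_ku_p)\,\d t^k+\nu\,\d t^p .
$$
The null distribution $\d t^1=\d t^2=0$ is integrable. So is $\theta^1=\theta^2=0$, since by (\ref{simple}) the Lax fields are tangent to the hypersurface $\l=\nu$. The fundamental form of this pair of foliations is
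$$
\theta^1\wedge\d t^2-\theta^2\wedge\d t^1
=\d x^1\wedge\d t^2-\d x^2\wedge\d t^1+(2\nu-\diverg\hat u)\,\d t^1\wedge\d t^2,
$$
and it is closed. Thus the metric is K\"ahler in the complexified sense.

\subsubsection*{Rank 1}
These reductions form the projective plane over $\C(\l)$. As shown in Proposition \ref{ident} below, they are
\be
\Psi^0=\l,\qquad (q\ln J_0-p_1w^1-p_2w^2)_-=0,
\label{rk1}
\ee
where $q$, $p_1$, $p_2$ are polynomials in $\l$ without a common factor. The case $q\neq0$ is type $\mathsf S$ with $\beta=(p_1,p_2)/q$, and $q=0$ is type $\mathsf W$. The point $(q:p_1:p_2)=(1:0:0)$ is the hierarchy of the second heavenly equation, and $(0:0:1)$ is the reduction studied in \cite{BP16}.

\section{Dressing data and completeness of the list}\label{dress}
We use the dressing scheme of \cite{BDM07,LVB11}, expanded in the amplitude. If a Lie algebra is a direct sum of two subspaces, $\h=\h'\oplus\h''$, then each element of $\exp(\n\otimes\h)$ is uniquely a product $e^{v'}e^{v''}$ with $v'\in\n\otimes\h'$ and $v''\in\n\otimes\h''$. This follows by induction on the powers of $\n$. In particular, each $g\in\exp(\n\otimes\g)$ has a unique factorization
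\be
S=Pg,\qquad S\in\exp(\n\otimes\g_-),\quad P\in\exp(\n\otimes\g_+).
\label{RH}
\ee
This is the nonlinear Riemann-Hilbert problem with dressing data $g$. Put $w[g]=Sy-y$. If $\dot g=Xg-gX$, then
$$
\dot SS^{-1}+SXS^{-1}=\dot PP^{-1}+PXP^{-1}
$$
is polynomial in $\l$, so $S$ satisfies (\ref{evol}).

To each $E$ in the table we assign a space $\h_E\subset\g$. For type $\mathsf G$ it is $\g$. For the other types it consists of the fields
\begin{align*}
\mathsf I:&\quad \sum_{i,j=0}^N(\nabla_jf^{ij})\p_i,&&\nabla_0=\p_0-r,\quad\nabla_k=\p_k;\\
\mathsf W:&\quad \sum_if^iY_i;&&\\
\mathsf S:&\quad \sum_{i,j}(\nabla_jf^{ij})Y_i,&&\nabla_j=Y_j-\beta(Y_j);\\
\mathsf H:&\quad \sum_{k,l}\pi^{kl}(\p_lf)\p_k.&&
\end{align*}
Here $f$, $f^i$ and $f^{ij}=-f^{ji}$ run over $\cO$, and the $Y_i$ are a basis of $U$, regarded as commuting vector fields. These are versions of Cartan's algebras of general, volume-preserving and Hamiltonian fields. For type $\mathsf I$ the preserved volume form is $e^{-h(\l)}\d\l\wedge\d x^1\wedge\dots\wedge\d x^N$.

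\begin{prop}\label{exist}
The sets $Z_E(B)=\{w[g]:\ g\in\exp(\n\otimes\h_E)\}$ form a regular reduction preserved by all the flows. Its linearized constraints are
\be
\Lambda_E=\{\ell:\ \sigma_\ell\text{ vanishes on }E\},
\label{LE}
\ee
and $E(Z_E)=E$. It is a graph $w=\tau+\chi(\tau)$ over its tangent space $T_E$, where $\chi$ is local and of order at least two.
\end{prop}
\textbf{Proof} First we check that $\h_E$ is a subalgebra and that $[X,\h_E]\subset\h_E$ for all $X=\l^n\p_k$. For types $\mathsf I$ and $\mathsf S$ the $\nabla_i$ commute, so the elements of $\h_E$ satisfy $\sum_i\nabla_iv^i=0$. For any two fields with this property,
$$
[v,\tilde v]^i=\sum_j\nabla_j(v^j\tilde v^i-\tilde v^jv^i),
$$
so their bracket lies in $\h_E$. For type $\mathsf I$ the field $X$ also has this property. Closure under the bracket is clear for types $\mathsf W$ and $\mathsf H$. For the last three types $[X,v]=\l^n\p_kv$, which lies in $\h_E$. It follows that the flows preserve $Z_E$. Condition (R2) holds because $g$ can be lifted.

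Multiplying the $f$'s by a common denominator, we write $\h_E=\cD(\cO^s)$, where $\cD$ is a differential operator with coefficients polynomial in $\l$. Then $(\cD f)_-=(\cD f_-)_-$. The linear functions vanishing on all $(\cD f)_-$ are exactly (\ref{LE}). For type $\mathsf I$, integration by parts turns this vanishing into
$$
\xi_j\ell_k=\xi_k\ell_j,\qquad \xi_k\ell_0+(\p_\l+r)\ell_k=0,
$$
which is (\ref{Q}). For the last three types, $\cD$ is a matrix $\cD(\l,\xi)$ whose columns span $E$. Every covector over $K$ is proportional to a symbol, so the common kernel of the symbols of $\Lambda_E$ is $E$.

It remains to show that $Z_E$ is a graph defined by local constraints. Choose a basis $\ell'_j$ of $\Lambda_E$ and complete it by functions $\ell''_i$ to a basis of all linear local functions. The functions $\tau_i(f)=\ell''_i((\cD f)_-)$ of $f\in\cO^s_-$ are linearly independent. Complete them to a basis of the linear local functions of $f$, and let $\mathcal F$ be the subspace on which the added functions vanish.

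The $\tau_i$ are free coordinates on $\mathcal F$, so $f\mapsto(\cD f)_-$ is a bijection from $\mathcal F$ onto $T_E=\{\ell'_j=0\}$. Hence $\h_E=(\h_E\cap\g_+)\oplus\cD\mathcal F$, and
$$
Z_E(B)=\{w[e^{\cD f}]:\ f\in\n\otimes\mathcal F\}.
$$
Each homogeneous term of $w[e^{\cD f}]$ is built from $\cD f$ by finitely many products, derivatives and projections, and the degree of $\cD f$ in $\l$ is bounded. So the coordinates of $w[e^{\cD f}]$ are local functions of $\tau$, with
$$
\ell''_i(w)=\tau_i+O(\tau^2),\qquad \ell'_j(w)=O(\tau^2).
$$
We solve the first equations for $\tau$, degree by degree, and substitute into the second. This gives the required graph. \hfill$\square$

\begin{prop}\label{rigid}
If $Z$ is regular and $E(Z)\supset E$, then $Z\supset Z_E$.
\end{prop}
\textbf{Proof} Suppose not. Let $m$ be the least degree of a nonzero term in the series $C(\tau+\chi(\tau))$, $\tau\in T_E$, over all $C\in I(Z)$. By (\ref{LE}), $\Lambda\subset\Lambda_E$, so $m\geqslant2$.

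Take $\tau=\sum_{i=1}^m\e_iv_i$, with $\e_i^2=0$ and $v_i\in T_E$, and put $w=\tau+\chi(\tau)$. For $C\in I(Z)$,
$$
C(w)=\phi_C(v_1,\dots,v_m)\,\e_1\cdots\e_m,
$$
where $\phi_C$ is the polarization of the term of degree $m$. By (A) with $\jj=(\e_1\cdots\e_m)$, $\phi_{RC}=0$. The flows preserve $Z_E$ and act on $\tau$ as $A^k_n\tau+O(\tau^2)$, so $\phi_{RC}=\phi_C\circ R$. By (\ref{nonres}), $\phi_C$ vanishes on waves with generic parameters and amplitudes in $E$.

The form $\phi_C$ involves finitely many coordinates, so it is a linear local function of each argument. By (\ref{LE}), such a function vanishes on $T_E$ if it vanishes on these generic waves. Applying this to the arguments in turn gives $\phi_C=0$ for all $C$. This contradicts the choice of $m$. \hfill$\square$\\

Propositions \ref{exist} and \ref{rigid} give parts (b) and (c) of Theorem \ref{main}. Indeed, a regular $Z$ contains $Z_{E(Z)}$, which has the same rank. A regular $Z'\subset Z_E$ of the same rank as $Z_E$ has $E(Z')=E$, so it equals $Z_E$. Finally, we identify $Z_E$ with the explicit reductions.

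\begin{prop}\label{ident}
Part (d) of Theorem \ref{main} holds. For $N=2$, the reductions $Z_E$ of rank 1 are given by (\ref{rk1}).
\end{prop}
\textbf{Proof} Let $J(g)$ be the Jacobian determinant of $gy$, and put
$$
\kappa(g)=\ln J(g)-h(g\l)+h(\l).
$$
By the chain rule, $\kappa(g_1g_2)=\kappa(g_1)+g_1\kappa(g_2)$. The linear part of $\kappa(e^v)$ is $\diverg v-rv^0$, which vanishes on $\h_E$. So $\kappa=0$ on $\exp(\n\otimes\h_E)$, and (\ref{RH}) gives $\kappa(S)=\kappa(P)$, that is,
$$
\ln J_0-h(\Psi^0)=\ln J(P)-h(P\l).
$$
The functions $\ln J(P)$ and $P\l$ are polynomials in $\l$, and $P\l\equiv\l\bmod\n$. Newton's iteration gives a root $\nu_j\equiv c_j$ of $P\l-c_j$. Thus $P\l-c_j=(\l-\nu_j)(1+\rho_j)$, where $\rho_j$ is a nilpotent polynomial. The logarithm and the inverse of $1+\rho_j$ are polynomials. So $h(P\l)$ is a polynomial plus a function of the form $\tilde h$, and $Z_E$ satisfies (\ref{new}).

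We now compare the tangent spaces. The linear constraints (\ref{linnew}) are the functions (\ref{Q}) with $Q\in q\,\C[\l,\xi]$. The space $\Lambda_E$ consists of all functions (\ref{Q}) with polynomial $\ell_i$. For $N\geqslant2$ this forces $Q$ and $rQ$ to be polynomials, so $q$ divides $Q$. For $N=1$, $Q$ may also contain a term $Q_0(\l)/\xi$, where $Q_0$ is a polynomial with $Q_0'+rQ_0=0$. This adds one constraint if $e^{-h}$ is a polynomial, and none otherwise. Outside this exceptional case the tangent spaces coincide, and (B) shows that $Z_E$ is (\ref{new}).

For (\ref{rk1}), the factorization (\ref{RH}) takes place among the substitutions that fix $\l$. The same argument with
$$
\kappa(g)=q\ln J(g)-\sum_kp_k(gx^k-x^k)
$$
shows that $Z_E$ satisfies (\ref{rk1}). The polynomials $q\xi_1-p_1$ and $q\xi_2-p_2$ are coprime. So $\ell\in\Lambda_E$ if and only if $(\ell_1,\ell_2)$ is a polynomial multiple of this pair. These are exactly the linearized constraints of (\ref{rk1}), and (B) applies again. \hfill$\square$

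\end{document}
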